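\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ec}{e}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb C}
\newcommand{\an}{\mathrm{an}}
\newcommand{\RS}{\mathrm{RS}}

\begin{document}

\title[The anomaly formula by localization]
{The anomaly formula for the complex valued Ray--Singer torsion by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the anomaly formula of Burghelea and Haller.
The variation of the torsion in the bilinear form is read off from the recursion for the
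heat coefficients. The variation in the Riemannian metric then needs no computation:
the metric is changed in one small ball at a time, and over such a ball the bilinear
form may be assumed parallel.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Let $E$ be a flat complex vector bundle over a closed connected manifold $M$.
A Riemannian metric $g$ and a fiberwise non-degenerate symmetric bilinear form $b$ on $E$
determine a Laplacian $\Delta$ on $E$-valued forms, which need not be selfadjoint.
Following the pattern of Ray and Singer \cite{RS71}, Burghelea and Haller \cite{BH07} used its
determinants to define a bilinear form $\tau^\RS_{g,b}$ on the line $\det H^*(M;E)$.
Their main result, \cite[Theorem~4.2]{BH07}, says that $\tau^\RS_{g,b}$ becomes
invariant under deformations of $g$ and $b$ once it is multiplied by an explicit
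correction term. This is the anomaly formula, restated as Theorem~\ref{T:anom} below.

The purpose of this note is to prove it with as little computation as possible.
As usual, the logarithmic derivative of $\tau^\RS_{g,b}$ is the integral of a heat coefficient.
If only $b$ varies, one needs just the leading part of this coefficient, and finds the Euler form.
If $g$ varies, a subleading part contributes, and has to be identified with the derivative of a
Chern--Simons class. This second computation is the hard part of \cite{BH07}.

We show that it can be omitted. Consider the factor by which the formula might fail
for a change of metric from $g_0$ to $g_1$. It is multiplicative under successive changes of
metric, so it suffices to treat the case where $g_1-g_0$ is supported in a small ball.
By the formula for the variation in $b$, it depends only on the homotopy class
of $b$, so we may take $b$ parallel over that ball. But then the Chern--Simons term is zero
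because its integrand vanishes, and the heat coefficient contributes nothing because of
the symmetry given by the Hodge star operator. Hence the factor is $1$.

The remaining leading part is obtained by an induction on the recursion for the heat
coefficients. Thus no Clifford superconnections, rescaled heat kernels or Mehler's formula
appear. We quote neither a local index theorem nor an earlier anomaly formula.
The only analysis taken for granted is the general theory of Laplace type operators
recalled in Section~\ref{S:tor}.

Section~\ref{S:prelim} fixes notation, and Section~\ref{S:tor} contains the definition of the
torsion and the statement of the theorem. The proof is given in Section~\ref{S:anom},
up to two facts about a heat coefficient which are established in Section~\ref{S:heat}.
The assumption $\chi(M)=0$ serves only to define the correction term, and is removed in
Section~\ref{S:gen}.

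Let us indicate the relation to earlier work. For Hermitian metrics on $E$ the anomaly formula
is due to Bismut and Zhang \cite{BZ92}, and was extended to manifolds with boundary
by Br\"uning and Ma \cite{BM06}. The proof in \cite{BH07} carries Getzler's
rescaling \cite{G86} one order beyond the local index theorem.
Su and Zhang \cite[Theorem~2.9]{SZ08} state the integrated version, Theorem~\ref{T:int}
below, and refer to \cite{BH07} for the proof. Maldonado Molina \cite{M12} gave another proof,
valid for bordisms, by analytic continuation from \cite{BM06}. It therefore rests on the
computation of the metric variation in the Hermitian case.

Several of our ingredients are classical. Proposition~\ref{P:var} is the variational argument
of \cite{RS71}, with the spectral cut used in \cite{BH07}, and the Hodge star symmetry also goes back
to \cite{RS71}. The proof of Proposition~\ref{P:b} follows Patodi's proof of the local
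Gauss--Bonnet theorem \cite{P71}, with a count of weights in the spirit of \cite{G86}.
For the de Rham complex twisted by a closed one form, \'Alvarez L\'opez and Gilkey \cite{AG20}
obtained the corresponding statement from invariance theory. The step we have not found in the
literature is the deduction of the metric anomaly from these two facts.

\section{Preliminaries}\label{S:prelim}

In what follows $M$ is a closed connected smooth manifold of dimension $n\geq1$,
orientable or not, and $\mathcal O$ is its complexified orientation bundle.

\subsection*{CoEuler structures}

The Euler form $\ec(g)\in\Omega^n(M;\mathcal O)$ of a Riemannian metric is zero for odd $n$.
For $n=2m$ it is given, in an orthonormal frame, by
\begin{equation}\label{E:euler}
\ec(g)=\frac1{(8\pi)^m\,m!}\sum_{\sigma,\rho\in S_n}\sgn(\sigma)\sgn(\rho)
\prod_{a=1}^mR_{\sigma_{2a-1}\sigma_{2a}\rho_{2a-1}\rho_{2a}}\cdot\vol_g,
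\end{equation}
where the sign of the curvature tensor is such that $R_{1212}=1$ on the unit sphere.

Two metrics have a Chern--Simons class $\cs(g_0,g_1)$, an element of $\Omega^{n-1}(M;\mathcal O)$
modulo exact forms \cite{CS74}. It satisfies
\begin{equation}\label{E:cs}
d\cs(g_0,g_1)=\ec(g_1)-\ec(g_0),\qquad
\cs(g_0,g_1)+\cs(g_1,g_2)=\cs(g_0,g_2).
\end{equation}
To represent it, put $g_u=(1-u)g_0+ug_1$, equip the pull back of $TM$ to $M\times[0,1]$
with the metric connection $\nabla^{g_u}+du\,(\partial_u+\frac12g_u^{-1}\dot g_u)$, and integrate its
Euler form over $[0,1]$. Outside the support of $g_1-g_0$ this connection is pulled back from $M$.
Hence \emph{$\cs(g_0,g_1)$ has a representative which vanishes outside the support of $g_1-g_0$.}

If $\chi(M)=0$, a \emph{coEuler structure} is a class of pairs $(g,\alpha)$ with
$\alpha\in\Omega^{n-1}(M;\mathcal O)$ and $d\alpha=\ec(g)$. Here $(g_0,\alpha_0)$ and $(g_1,\alpha_1)$
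are identified when $\alpha_1-\alpha_0$ represents $\cs(g_0,g_1)$.

\subsection*{Kamber--Tondeur form}

By a \emph{bilinear form on $E$} we always mean a smooth, fiberwise non-degenerate, symmetric one.
We set
$$
\Theta:=b^{-1}\nabla^Eb\in\Omega^1(M;\End E),\qquad\theta_b:=\tr\Theta.
$$
In the notation of \cite{BH07}, $\theta_b=-2\omega_{E,b}$. In a parallel frame of $E$ we have
$\theta_b=d\log\det b$. So $\theta_b$ is closed, and for a smooth path $b_u$ of bilinear forms
\begin{equation}\label{E:f}
\theta_{b_1}-\theta_{b_0}=df,\qquad\text{where}\quad
f:=\int_0^1\tr(b_u^{-1}\dot b_u)\,du.
\end{equation}

\subsection*{Finite dimensional torsion}

Let $C$ be a finite dimensional complex with a non-degenerate symmetric bilinear form $\beta$
for which different degrees are orthogonal. Then $\beta$ induces a bilinear form on
$\det C=\det C^{\mathrm{even}}\otimes(\det C^{\mathrm{odd}})^{-1}$. Transporting it by the canonical
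isomorphism $\det C=\det H(C)$ gives the \emph{torsion} $\tau(C,\beta)$, a bilinear form on $\det H(C)$.
For acyclic $C$ it is a number. The following are immediate from the definition.
The torsion is multiplicative for orthogonal direct sums. It is multiplied by $\sdet A$
when $\beta$ is replaced by $\beta(\cdot,A\,\cdot)$. It equals $1$ for a two term
complex whose differential is an isometric isomorphism.

\begin{lemma}\label{L:fin}
Let $d^\sharp$ be the $\beta$-transpose of the differential, and suppose that
$\Delta=dd^\sharp+d^\sharp d$ is invertible. Then
$\tau(C,\beta)=\prod_q\det(\Delta|C^q)^{(-1)^qq}$.
\end{lemma}

\begin{proof}
Since $\Delta$ is invertible, $C=dC\oplus d^\sharp C$. Thus $C$ is the orthogonal sum of the
two term complexes $d:d^\sharp C^{q+1}\to dC^q$, whose differentials are isomorphisms commuting
with $\Delta$. Put $\delta_q:=\det(\Delta|d^\sharp C^{q+1})$. As $\beta(dv,dw)=\beta(v,\Delta w)$
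for $v,w\in d^\sharp C$, the $q$-th summand has torsion $\delta_q^{(-1)^{q+1}}$.
Now use $\det(\Delta|C^q)=\delta_q\delta_{q-1}$.
\end{proof}

\section{Ray--Singer torsion}\label{S:tor}

\subsection*{Laplacians and heat kernels}

Write $\Omega:=\Omega^*(M;E)$, and let $N$ act on $\Omega^q$ as multiplication by $q$. Let
$$
\beta(v,w):=\int_Mv\wedge(\star_g\otimes b)w,
$$
let $d^\sharp$ be the $\beta$-transpose of the de Rham differential $d$, and put
$\Delta:=dd^\sharp+d^\sharp d$. This operator has the principal symbol of the Laplace--Beltrami
operator. We use the following standard facts about such operators, and about
families of them depending smoothly on a parameter $u$.

\smallskip
\noindent(A) \emph{Spectrum}, see \cite[Theorems~8.4 and~9.3]{S01}.
The spectrum is discrete, with finite dimensional generalized eigenspaces consisting of smooth
forms. Outside any sector around the positive real axis, the resolvent exists and is
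$O(|\lambda|^{-1})$ for large $|\lambda|$, locally uniformly in $u$.

Consequently, if the line $\Re\lambda=a>0$ misses the spectrum for one value of $u$, it does so for
nearby values. By Cauchy's formula, the spectral projection $P$ for $\Re\lambda<a$ is then a
smooth family of smoothing operators of finite rank. Moreover, with $Q:=1-P$, the kernel of
$Qe^{-t\Delta}$ and its derivatives decay exponentially as $t\to\infty$, locally uniformly in $u$.

\smallskip
\noindent(B) \emph{Heat kernel}, see \cite[Theorems~2.26, 2.30 and~2.48]{BGV92}.
The kernel of $e^{-t\Delta}$ is smooth in $u$, and Duhamel's formula
$\partial_ue^{-t\Delta}=-\int_0^te^{-(t-s)\Delta}\dot\Delta e^{-s\Delta}ds$ holds.
In normal coordinates $x$ centered at $p\in M$, the kernel with respect to $\vol_g$ has an expansion
\begin{equation}\label{E:exp}
e^{-t\Delta}(x,p)\sim(4\pi t)^{-n/2}e^{-|x|^2/4t}\sum_{j\geq0}t^j\Phi_j(x),\qquad t\to0,
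\end{equation}
where $\Phi_0(0)=1$ and the right hand side is formally annihilated by $\partial_t+\Delta$.
On the diagonal the expansion is uniform in $p$, and may be differentiated in $t$ and $u$.

\smallskip
We denote by $k\in\Gamma(\End(\Lambda^*T^*M\otimes E))$ the coefficient of $t^0$ on the diagonal.
Thus $k=0$ for odd $n$, and $k(p)=(4\pi)^{-m}\Phi_m(0)$ for $n=2m$.

The spectral projections of $\Delta$ are $\beta$-symmetric and commute with $N$, $d$ and $d^\sharp$,
because this is true of the resolvent. So $\Omega=P\Omega\oplus Q\Omega$ is an orthogonal sum of
subcomplexes, and $\beta$ is non-degenerate on $P\Omega$. The complex $Q\Omega$ is contracted by
$d^\sharp\Delta^{-1}$, hence $H(P\Omega)=H^*(M;E)$. The same applies to the generalized
kernel $\Omega(0)$ of $\Delta$ in place of $P\Omega$.

\subsection*{The anomaly formula}

Let ${\det}'\Delta_q:=\exp\bigl(-\partial_s|_{s=0}\tr\Delta_q^{-s}\bigr)$, where
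$\Delta_q$ is the restriction of $\Delta$ to the forms of degree $q$ orthogonal to $\Omega(0)$.
The powers are defined by a cut along a ray which misses the eigenvalues and is not the positive real axis.
By (A), changing the ray affects the logarithms of only finitely many eigenvalues, so it does not affect
${\det}'\Delta_q$. The bilinear forms on $\det H^*(M;E)$ introduced in \cite{BH07} are
$$
\tau^\RS_{g,b}:=\tau(\Omega(0),\beta)\cdot\prod_q({\det}'\Delta_q)^{(-1)^qq},\qquad
\tau^\an_{E,g,b,\alpha}:=\tau^\RS_{g,b}\cdot\exp\int_M\theta_b\wedge\alpha.
$$

\begin{theorem}[Burghelea--Haller]\label{T:anom}
Let $E$ be a flat complex vector bundle over a closed connected manifold $M$ with $\chi(M)=0$.
Let $(g_u,\alpha_u)$ be a smooth family of representatives of one coEuler structure, and let $b_u$
be a smooth family of bilinear forms on $E$. Then $\tau^\an_{E,g_u,b_u,\alpha_u}$ is independent of $u$.
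\end{theorem}

We will obtain this from its integrated version, in which $\chi(M)$ is arbitrary.

\begin{theorem}\label{T:int}
Let $g_0,g_1$ be Riemannian metrics on $M$, let $b_u$, $0\leq u\leq1$, be a smooth path of bilinear
forms on $E$, and let $f$ be as in \eqref{E:f}. Then
$$
\frac{\tau^\RS_{g_1,b_1}}{\tau^\RS_{g_0,b_0}}
=\exp\Bigl(\int_Mf\ec(g_0)-\int_M\theta_{b_1}\wedge\cs(g_0,g_1)\Bigr).
$$
\end{theorem}

\subsection*{Variation of the torsion}

Let $g$ and $b$ depend smoothly on $u$. Then $\dot\beta(v,w)=\beta(v,Zw)$, with the
degree preserving bundle endomorphism
$$
Z:=\star^{-1}\dot\star\otimes1+1\otimes b^{-1}\dot b.
$$

\begin{proposition}\label{P:var}
We have $\partial_u\log\tau^\RS_{g,b}=\int_M\str(Zk)\vol_g$.
\end{proposition}

\begin{proof}
Work near a fixed parameter $u_0$, choose $P$ and $Q$ as in (A), and put
$$
K:=Qe^{-t\Delta},\qquad
\zeta(s):=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\str(NK)\,dt.
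$$
Recall that the Mellin transform, divided by $\Gamma(s)$, of an exponentially decaying function with
an expansion in powers of $t^{1/2}$ at $t=0$ continues holomorphically to $s=0$. Its value there
is the constant term of the expansion. Take the cut defining ${\det}'$ in the left half plane.
Then $e^{-\zeta'(0)}$ is the contribution of $Q\Omega$ to $\prod_q({\det}'\Delta_q)^{(-1)^qq}$.
Lemma~\ref{L:fin}, applied to the orthogonal complement of $\Omega(0)$ in $P\Omega$, therefore gives
\begin{equation}\label{E:cut}
\tau^\RS_{g,b}=\tau(P\Omega,\beta)\cdot e^{-\zeta'(0)}.
\end{equation}
We differentiate the two factors, using $P\dot PP=0=Q\dot PQ$, which follows from $P^2=P$.

For $u$ near $u_0$, the map $P_u:P_{u_0}\Omega\to P_u\Omega$ is an isomorphism of complexes.
It induces the identity on $H^*(M;E)$, since $Q_uv$ is exact for closed $v$. Hence
$\tau(P_u\Omega,\beta_u)$ is the torsion of the fixed complex $P_{u_0}\Omega$ with the form
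$\beta_u(P_uv,P_uw)$. At $u_0$ this form has derivative $\beta(v,PZw)$, because
$\dot Pv$ and $\dot Pw$ lie in $Q\Omega$. Thus
\begin{equation}\label{E:small}
\partial_u\log\tau(P\Omega,\beta)=\str(ZP).
\end{equation}

Differentiating $\beta(dv,w)=\beta(v,d^\sharp w)$ gives $\dot d^\sharp=d^\sharp Z-Zd^\sharp$.
The smoothing operator $K$ commutes with $N$, $d$ and $d^\sharp$. Since $[N,d]=d$, and the supertrace
vanishes on supercommutators,
$$
\str(N\dot\Delta K)=\str\bigl(N(d\dot d^\sharp+\dot d^\sharp d)K\bigr)
=\str(d\dot d^\sharp K)=\str\bigl(d(d^\sharp Z-Zd^\sharp)K\bigr)=\str(Z\Delta K).
$$
Moreover $\str(N\dot Qe^{-t\Delta})=0$, as $\dot Q=-\dot P$ is off diagonal. So Duhamel's formula yields
$$
\partial_u\str(NK)=-t\str(N\dot\Delta K)=t\,\partial_t\str(ZK).
$$
Integrating by parts, for large $\Re s$ we find
$$
\partial_u\zeta(s)=-\frac s{\Gamma(s)}\int_0^\infty t^{s-1}\str(ZK)\,dt.
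$$
Therefore $-\partial_u\zeta'(0)$ is the constant term in the expansion of $\str(ZK)$ at $t=0$, which is
$\int_M\str(Zk)\vol_g-\str(ZP)$. Adding \eqref{E:small} and using \eqref{E:cut} proves the claim.
\end{proof}

\section{Proof of the anomaly formula}\label{S:anom}

We need two pointwise properties of $k$. They will be proved in Section~\ref{S:heat}.

\begin{proposition}\label{P:b}
For every $\phi\in\Gamma(\End E)$ we have $\str\bigl((1\otimes\phi)k\bigr)\vol_g=\tr(\phi)\ec(g)$.
\end{proposition}

\begin{proposition}\label{P:g}
If $b$ is parallel over an open set $U$, then $\str\bigl((\star^{-1}\dot\star\otimes1)k\bigr)=0$
on $U$, for every variation of the Riemannian metric.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:int}]
For a fixed metric $g$, Propositions~\ref{P:var} and~\ref{P:b} give
\begin{equation}\label{E:bvar}
\tau^\RS_{g,b_1}\big/\tau^\RS_{g,b_0}=\exp\int_Mf\ec(g).
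\end{equation}
It remains to show that, for every bilinear form $b$, the number
$$
D_b(g_0,g_1):=\frac{\tau^\RS_{g_1,b}}{\tau^\RS_{g_0,b}}\cdot\exp\int_M\theta_b\wedge\cs(g_0,g_1)
$$
equals $1$. It has the following three properties.

\smallskip
(i) \emph{$D_b(g_0,g_1)D_b(g_1,g_2)=D_b(g_0,g_2)$.} This follows from \eqref{E:cs}.

\smallskip
(ii) \emph{$D_b(g_0,g_1)$ does not change when $b$ is deformed.} Indeed, by \eqref{E:bvar},
\eqref{E:f}, \eqref{E:cs} and Stokes' theorem,
$$
\frac{D_{b_1}(g_0,g_1)}{D_{b_0}(g_0,g_1)}
=\exp\int_M\Bigl(f\bigl(\ec(g_1)-\ec(g_0)\bigr)+df\wedge\cs(g_0,g_1)\Bigr)=1.
$$

(iii) \emph{$D_b(g_0,g_1)=1$ if $g_1-g_0$ is supported in an open set $U$ over which $b$ is parallel.}
Along the segment from $g_0$ to $g_1$, the integrand in Proposition~\ref{P:var} vanishes on $U$ by
Proposition~\ref{P:g}, and outside $U$ because $Z=0$ there. So $\tau^\RS_{g_1,b}=\tau^\RS_{g_0,b}$.
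Likewise $\theta_b$ vanishes on $U$, while $\cs(g_0,g_1)$ has a representative which vanishes
outside $U$.

\smallskip
Now fix $b$. Every $p\in M$ has an open neighborhood $U$ such that $b$ can be deformed into a
bilinear form which is parallel over $U$. To see this, extend $b(p)$ to a parallel form $b'$ near $p$
and consider $b+u\psi(b'-b)$, $0\leq u\leq1$. Here $\psi$ is a function with values in $[0,1]$, equal
to $1$ near $p$, whose support is so small that all these forms are non-degenerate.
By (ii) and (iii), $D_b(g,g')=1$ whenever $g'-g$ is supported in such a set $U$.

Cover $M$ by finitely many of these sets, and choose a subordinate partition of unity
$\psi_1,\dots,\psi_r$. The tensors
$$
g^{(i)}:=g_0+(\psi_1+\dots+\psi_i)(g_1-g_0),\qquad0\leq i\leq r,
$$
are pointwise convex combinations of $g_0$ and $g_1$, hence Riemannian metrics. They lead from $g_0$
to $g_1$, and each difference $g^{(i)}-g^{(i-1)}$ is supported in one set of the cover. By (i),
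$D_b(g_0,g_1)=\prod_iD_b(g^{(i-1)},g^{(i)})=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:anom}]
It suffices to compare two parameter values, which we may call $0$ and $1$.
Since $\alpha_1-\alpha_0$ represents $\cs(g_0,g_1)$ and $d\alpha_0=\ec(g_0)$, equation \eqref{E:f} and
Stokes' theorem give
\begin{align*}
\int_M\theta_{b_1}\wedge\alpha_1-\int_M\theta_{b_0}\wedge\alpha_0
&=\int_M\theta_{b_1}\wedge\cs(g_0,g_1)+\int_Mdf\wedge\alpha_0\\
&=\int_M\theta_{b_1}\wedge\cs(g_0,g_1)-\int_Mf\ec(g_0).
\end{align*}
This cancels the exponent in Theorem~\ref{T:int}.
\end{proof}

\section{The heat coefficient}\label{S:heat}

For odd $n$ both $k$ and $\ec(g)$ vanish, and Propositions~\ref{P:b} and~\ref{P:g} are trivial.
So let $n=2m$. Fix $p\in M$ and normal coordinates $x$ at $p$. Trivialize $\Lambda^*T^*M$ by the
$dx^i$, and $E$ by a parallel frame. Repeated indices are summed.

\subsection*{The recursion}

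Write $\Delta=-g^{ij}\partial_i\partial_j+a^i\partial_i+c$, with matrix valued $a^i$ and $c$.
By the Gauss lemma $g^{ij}x^j=x^i$. Hence conjugation by $t^{-n/2}e^{-|x|^2/4t}$ turns
$\partial_t+\Delta$ into $\partial_t+t^{-1}(x^i\partial_i+h)+\Delta$, where
$$
h:=\tfrac12\bigl(g^{ii}-n-a^ix^i\bigr),\qquad h(0)=0.
$$
The coefficients in \eqref{E:exp} therefore satisfy
\begin{equation}\label{E:rec}
(j+x^i\partial_i+h)\Phi_j=-\Delta\Phi_{j-1},\qquad\Phi_{-1}=0,\quad\Phi_0(0)=1.
\end{equation}
Since $j+x^i\partial_i$ multiplies the monomial $x^\mu$ by $j+|\mu|$, these equations determine
the Taylor series of all $\Phi_j$.

\subsection*{Proof of Proposition~\ref{P:g}}

Let $p\in U$ and orient $M$ near $p$. There $\Delta$ is the ordinary Hodge Laplacian tensored with
$1_E$, so it commutes with $\star$. Replacing each $\Phi_j(x)$ by $\star_x\Phi_j(x)\star_p^{-1}$ in
\eqref{E:exp} thus gives another formal solution with the same initial value. By uniqueness,
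$k(p)$ commutes with $\star$. On the other hand, $\star^2$ does not depend on the metric, so
$\dot\star\star+\star\dot\star=0$, and $Y:=\star^{-1}\dot\star\otimes1$ anticommutes with $\star$.
As $n$ is even, $\star$ preserves the parity of forms. Hence, at $p$,
$$
\str(Yk)=\str(\star Yk\star^{-1})=-\str(Yk).\eqno\qed
$$

\subsection*{Patodi's lemma}

Let $\varepsilon^i$ be exterior multiplication by $dx^i$ and $\iota_j$ contraction with $\partial_j$.
In our trivialization these are constant matrices acting on $\Lambda:=\Lambda^*\C^n$.

\begin{lemma}[\cite{P71}]\label{L:patodi}
The supertrace of $\varepsilon^{i_1}\iota_{j_1}\cdots\varepsilon^{i_r}\iota_{j_r}$ on $\Lambda$ is zero
for $r<n$. For $r=n$ it is $\sgn(i)\sgn(j)$, where the sign of a sequence which is not a permutation is zero.
\end{lemma}

\begin{proof}
The operator $\varepsilon^{i_a}\iota_{j_a}$ is the derivation of $\Lambda$ induced by the
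matrix unit $B_a$ with entry $1$ in position $(i_a,j_a)$. Since $\str\Lambda^*B=\det(1-B)$ for every
matrix $B$, and $n$ is even,
$$
\str\prod_a\exp(s_a\varepsilon^{i_a}\iota_{j_a})
=\det\Bigl(1-\prod_ae^{s_aB_a}\Bigr)
=\det\Bigl(\sum_as_aB_a\Bigr)+O(|s|^{n+1}).
$$
Compare the coefficients of $s_1\cdots s_r$.
\end{proof}

\subsection*{Proof of Proposition~\ref{P:b}}

Let $F_r\subseteq\End(\Lambda\otimes E_p)$ be spanned by the products of at most $r$ operators
$\varepsilon^i\iota_j$ with an endomorphism of $E_p$, and put $F_r=0$ for $r<0$.
Then $F_rF_s\subseteq F_{r+s}$, and the supertrace vanishes on $F_{n-1}$ by Lemma~\ref{L:patodi}.
Say that a matrix valued function has \emph{weight $\leq w$} if, for every $\mu$, the coefficient
of $x^\mu$ in its Taylor series lies in $F_{w+|\mu|}$. Such bounds add under multiplication.
The function $x^i$ has weight $\leq-1$, and $\partial_i$ raises the weight by at most one.

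The Levi-Civita connection on forms is $\nabla_i=\partial_i-\Gamma_{ij}^l\varepsilon^j\iota_l$,
and $\nabla_i-\partial_i$ has weight $\leq0$ because $\Gamma_{ij}^l(0)=0$.
We have $d=\varepsilon^i\nabla_i$ and $d^\sharp=b^{-1}d^*b=d^*-\Theta^i\iota_i$,
where $d^*$ is the usual codifferential and indices are raised with $g$.
The Weitzenb\"ock formula for $dd^*+d^*d$ gives
$$
\Delta=-g^{ij}(\nabla_i\nabla_j-\Gamma_{ij}^l\nabla_l)+W
-\Theta^i\nabla_i-(\nabla_j\Theta)^i\varepsilon^j\iota_i,
\qquad W:=-R_i{}^j{}_r{}^l\,\varepsilon^i\iota_j\varepsilon^r\iota_l.
$$
Put $W_0:=W(0)\in F_2$. Inspecting the terms, we see that $g^{ij}-\delta^{ij}$ has weight $\leq-1$,
that $a^i$ has weight $\leq0$, and that $c-W_0$ has weight $\leq1$. Thus $h$ has weight $\leq-1$, and
$$
\Delta=-\partial_i\partial_i+W_0+L,
$$
where $L$ raises the weight by at most one. Note that $\Theta$ occurs only in $L$.

Let $C_j:=(-W_0)^j/j!\in F_{2j}$ and $\Psi_j:=\Phi_j-C_j$, with $C_{-1}=\Psi_{-1}=0$.
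We claim that \emph{$\Psi_j$ has weight $\leq2j-1$.} Since $C_j$ is constant and $jC_j=-W_0C_{j-1}$,
the recursion \eqref{E:rec} becomes
$$
(j+x^i\partial_i)\Psi_j=-h\Psi_j-\Delta\Psi_{j-1}-LC_{j-1}-hC_j.
$$
By induction on $j$, the last three terms have weight $\leq2j-1$. Now compare the coefficients of $x^\mu$
and use a second induction, on $|\mu|$. As $h(0)=0$, the term $h\Psi_j$ involves only earlier
coefficients of $\Psi_j$. So $j+|\mu|$ times the coefficient of $x^\mu$ in $\Psi_j$ lies in
$F_{2j-1+|\mu|}$. The one case with $j+|\mu|=0$ is covered by $\Psi_0(0)=0$. This proves the claim.

In particular $\Phi_m(0)-C_m\in F_{n-1}$, and Lemma~\ref{L:patodi} gives, at $p$,
\begin{align*}
\str\bigl((1\otimes\phi)k\bigr)
&=\frac{\tr\phi}{(4\pi)^m\,m!}\str_\Lambda\bigl((-W_0)^m\bigr)\\
&=\frac{\tr\phi}{(4\pi)^m\,m!}\sum_{\sigma,\rho\in S_n}\sgn(\sigma)\sgn(\rho)
\prod_{a=1}^mR_{\sigma_{2a-1}\rho_{2a-1}\sigma_{2a}\rho_{2a}}.
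\end{align*}
Antisymmetrize each factor in $\rho_{2a-1}$ and $\rho_{2a}$. By the Bianchi identity
$R_{ijrl}-R_{ilrj}=R_{irjl}$, this replaces it by
$\frac12R_{\sigma_{2a-1}\sigma_{2a}\rho_{2a-1}\rho_{2a}}$.
Comparison with \eqref{E:euler} finishes the proof. \qed

\begin{remark}
Some computation of this kind cannot be avoided. For the trivial line bundle and $b_u=e^{u\varphi}$,
Theorem~\ref{T:int} and Proposition~\ref{P:var} give back Patodi's identity
$\str(k)\vol_g=\ec(g)$ for the Hodge Laplacian.
\end{remark}

\section{Manifolds with non-zero Euler characteristic}\label{S:gen}

Theorem~\ref{T:int} also implies the extension of Theorem~\ref{T:anom} sketched in
\cite[Section~9]{BH07}. Fix $x_0\in M$, and let the forms $\alpha$ in the definition of
coEuler structures live on $M\setminus\{x_0\}$. Write a closed one form as $\theta=\theta'+d\varphi$
with $\theta'=0$ near $x_0$, and regularize $\int_M\theta\wedge\alpha$ as
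$$
I(\theta,\alpha):=\int_M\theta'\wedge\alpha-\int_M\varphi\ec(g)+\chi(M)\varphi(x_0).
$$
Two choices of $\varphi$ differ by a function which is constant near $x_0$. So, by the theorems of Stokes and
Gauss--Bonnet, $I$ does not depend on the choice. For equivalent pairs $(g_0,\alpha_0)$ and
$(g_1,\alpha_1)$, Stokes' theorem gives
$I(\theta,\alpha_1)-I(\theta,\alpha_0)=\int_M\theta\wedge\cs(g_0,g_1)$.
Moreover $I(df,\alpha_0)=-\int_Mf\ec(g_0)+\chi(M)f(x_0)$.

Theorem~\ref{T:int} now shows that passing from $(g_0,b_0,\alpha_0)$ to $(g_1,b_1,\alpha_1)$ multiplies
$\tau^\RS_{g,b}\,e^{I(\theta_b,\alpha)}$ by
$$
e^{\chi(M)f(x_0)}=\det(b_0^{-1}b_1)(x_0)^{\chi(M)}.
$$
The form induced by $b$ on $(\det E_{x_0})^{-\chi(M)}$ changes by the inverse factor. Hence their tensor
product depends only on $E$, the coEuler structure, and the homotopy class of $b$.

\end{document}
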